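# The Characteristic Exponents of Falling Balls, Seen from the Lowest Ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n\ (\ge 2)$ point masses falling on a vertical half line under constant gravitation, with elastic collisions among themselves and with the floor. We give a short proof of Simányi's theorem: if $m_1>m_2\ge\dots\ge m_n$, then almost everywhere the flow direction carries the only zero characteristic exponent. The proof follows a single coordinate of a tangent vector, the velocity variation of the lowest ball. Wojtkowski's quadratic form grows whenever this coordinate changes, and on almost every orbit only the flow direction keeps it constant.

## 1. Introduction

The falling ball model of M. Wojtkowski [W(1990)-I] consists of $n\ (\ge2)$ particles with masses $m_i>0$, heights $0\le q_1\le\dots\le q_n$ and velocities $v_i=\dot q_i$. Each particle has acceleration $-1$. Neighbors collide elastically, and the lowest particle is reflected by the floor $q=0$. On the energy level

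$$\mathbf M=\Big\{(q,v)\ \Big|\ 0\le q_1\le\dots\le q_n,\quad \sum_{i=1}^n m_i\big(q_i+\tfrac12v_i^2\big)=1\Big\}$$

this motion defines a flow $\{\psi^t\}$ that preserves the Liouville measure $\mu$. We call a phase point *regular* if its orbit is defined for all times, has finitely many collisions in any bounded time interval, has no multiple or tangential collision, and has no collision at $t=0$. Three routine facts, checked in the Appendix, will be used:

(1) $\mathbf M$ is compact and $\mu$ is finite.

(2) The distribution of $v$ under $\mu$ is absolutely continuous in $\mathbb R^n$.

(3) Almost every phase point is regular.

Wojtkowski conjectured that the flow has just one zero characteristic exponent whenever the masses are nonincreasing and not all equal. He proved this for two and three balls with decreasing masses, and in [W(1990)-II] he treated any number of balls in a strictly concave potential. For constant gravitation and arbitrary $n$, the following result is due to N. Simányi [Sim(1996)].

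**Theorem.** *Let $m_1>m_2\ge\dots\ge m_n>0$. Then, at $\mu$-almost every point, exactly one characteristic exponent of the flow $(\mathbf M,\{\psi^t\},\mu)$ is zero.*

A second treatment, for a particle falling in a wedge, was given in [W(1998)]. The later papers [Sim(2022)] and [Sim(2024)] address ergodicity, and concern almost every choice of the masses.

The difficulty is to show that Wojtkowski's nondecreasing quadratic form $Q$ eventually increases strictly; see Section 14.C of [L-W(1995)]. To our knowledge, the existing proofs first use the theory of monotone symplectic maps to reduce this to two Lagrangian subspaces, and then give a separate argument for each. In [Sim(1996)] one subspace is handled by relabelling equal masses and tracing which balls collide. The other is handled by studying the evolution of neutral vectors and stratifying $\mathbf M$ by the dimension of the neutral space.

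We replace the reduction and both cases by two statements about an arbitrary tangent vector:

- If $Q$ stays constant, then so does $\delta v_1$ (Lemma 2.7).
- If $\delta v_1$ stays constant, then the vector points in the flow direction (Main Lemma 3.2).

The second statement holds for all positive masses, on every regular orbit whose initial velocity satisfies an explicit irrationality condition. Once the collisions between balls are unfolded, the impulses received from the floor span $\mathbb R^n$, and this one fact annihilates $\delta q$ and $\delta v$ together. We never need the symplectic structure, nor any information on which balls collide.

**Remark.** Several ideas are borrowed. The form $Q$ and the formulas for its jumps are from [W(1990)-I]. Lemma 3.4 is a dual version of the Main Lemma of [Sim(1996)], and it rests on two observations made there: bounded motion forces a linear relation among the velocities, and the coefficients of that relation depend only on the masses and the collision sequence. Unfolding is a classical billiard device. Proposition 2.8 is the standard quadratic form criterion of [W(1985)] and [M(1988)], the latter based on Lewowicz's Lyapunov forms. Our contribution is the reduction to $\delta v_1$ and the resulting one-step argument of Section 3. The borrowed statements are proved below as well, so that we quote only the classical theorems of Liouville, Poincaré, Birkhoff and Oseledets.

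## 2. Prerequisites

We equip $\mathbb R^n$ with the inner product $\langle a,b\rangle=\sum_i m_ia_ib_i$. The standard basis is $e_1,\dots,e_n$, and $\mathbf 1=(1,\dots,1)$. The superscripts $-$ and $+$ mark values just before and just after a collision.

Between collisions $\ddot q=-\mathbf 1$. At a floor collision $v^+=v^-+2ue_1$, where $u=-v_1^->0$. At a collision of the balls $i$ and $i+1$ we put $u=v_i^--v_{i+1}^->0$, and we have $v^+=R_iv^-$, where

$$R_ia=a-2(a_i-a_{i+1})\,r,\qquad r=\frac{m_{i+1}e_i-m_ie_{i+1}}{m_i+m_{i+1}}.\tag{2.1}$$

The map $R_i$ is the orthogonal reflection in the hyperplane $\{a_i=a_{i+1}\}$. In particular, it fixes both $\mathbf 1$ and the configuration $q$ at which the collision occurs.

*The linearized flow*

For a regular point $x$ and $y\in\mathcal T_x\mathbf M$ write $D\psi^ty=(\delta q(t),\delta v(t))$. Between collisions

$$\frac{d}{dt}\delta q=\delta v,\qquad \frac d{dt}\delta v=0.\tag{2.2}$$

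At a collision of the balls $i$ and $i+1$, the outgoing parabola $q(t)$ is the $R_i$-image of the prolonged incoming one. This holds for all nearby orbits with the same $R_i$, so

$$\delta q^+=R_i\,\delta q^-,\qquad \delta v^+=R_i\,\delta v^-.\tag{2.3}$$

On the two sides of a floor collision at time $\tau$ we have $q_1(t)=\pm u(t-\tau)-\frac12(t-\tau)^2$. Varying $u$ and $\tau$, and then letting $t\to\tau$, we get

$$\delta q_1^\pm=\mp u\,\delta\tau,\qquad \delta v_1^\pm=\delta\tau\pm\delta u.\tag{2.4}$$

The other coordinates do not jump.

*Characteristic exponents*

We use the norm $\|y\|^2=\langle\delta q,\delta q\rangle+\langle\delta v,\delta v\rangle$. The condition

$$\sup_{|t|\le1}\ \log^+\big\|(D\psi^t)^{\pm1}\big\|\in L^1(\mu)\tag{2.5}$$

is verified in the Appendix. Under this condition Oseledets' theorem [O(1968)] says the following.

**Multiplicative Ergodic Theorem.** *For almost every $x$ there is a splitting $\mathcal T_x\mathbf M=\bigoplus_\lambda E_\lambda(x)$ such that $t^{-1}\log\|D\psi^ty\|\to\lambda$ for $0\ne y\in E_\lambda(x)$, both as $t\to+\infty$ and as $t\to-\infty$.*

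The numbers $\lambda$, with multiplicities $\dim E_\lambda(x)$, are the characteristic exponents. The vector field $V=(v,-\mathbf 1)$ of the flow is invariant, and its norm is bounded away from zero and infinity. Hence $V\in E_0$, and the Theorem asserts that $E_0=\mathbb RV$ almost everywhere.

*The quadratic form*

Let $\delta h_i=m_i(\delta q_i+v_i\delta v_i)$ be the variation of the energy of the $i$-th ball. Wojtkowski's form is

$$Q(y)=\sum_{i=1}^n\delta h_i\,\delta v_i=\langle\delta q,\delta v\rangle+\sum_{i=1}^n m_iv_i(\delta v_i)^2.\tag{2.6}$$

Adding $cV$ to $y$ leaves each $\delta h_i$ unchanged and subtracts $c$ from each $\delta v_i$. Since $\sum_i\delta h_i=0$ on $\mathcal T_x\mathbf M$, we have $Q(y+cV)=Q(y)$. We write $Q_t(y)=Q(D\psi^ty)$.

**Lemma 2.7.** *Let $m_1>m_2\ge\dots\ge m_n$. Along a regular orbit $Q_t(y)$ is nondecreasing in $t$, and it increases strictly whenever $\delta v_1$ changes.*

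**Proof.** Between collisions all $\delta h_i$ and $\delta v_i$ are constant.

At a floor collision (2.4) gives $\delta h_1^\pm=m_1u\,\delta u$. Thus $\delta v_1$ jumps by $2\delta u$, while $Q$ jumps by $2m_1u(\delta u)^2$.

At a collision of the balls $i$ and $i+1$ the term $\langle\delta q,\delta v\rangle$ is preserved, by (2.3). Put $w=\delta v_i^--\delta v_{i+1}^-$. By (2.1) we can write $v^\pm=a\mp ur$ and $\delta v^\pm=b\mp wr$, where $a_i=a_{i+1}$ and $b_i=b_{i+1}$. The last sum in (2.6) becomes

$$\sum_j m_j(a_j\mp ur_j)(b_j\mp wr_j)^2 .$$

The terms of even degree in $r$ do not depend on the sign. The terms of degree one cancel, since $m_ir_i+m_{i+1}r_{i+1}=0$. Therefore

$$Q^+-Q^-=-2uw^2\sum_jm_jr_j^3=\frac{2m_im_{i+1}(m_i-m_{i+1})}{(m_i+m_{i+1})^2}\,uw^2\ \ge 0.$$

The coordinate $\delta v_1$ changes only if $i=1$ and $w\neq0$. In that case the jump is positive, because $m_1>m_2$. $\square$

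The passage from $Q$ to the exponents is standard. For completeness, its proof is included in the Appendix.

**Proposition 2.8.** *Suppose that for almost every $x$, and for every $y\in\mathcal T_x\mathbf M\setminus\mathbb RV$, the function $t\mapsto Q_t(y)$ is nondecreasing on $\mathbb R$ and nonconstant on $[0,\infty)$. Then $E_0=\mathbb RV$ almost everywhere.*

## 3. The Lowest Ball Detects Every Perturbation

### (Proof of the Theorem)

Let $K=\mathbb Q(m_1,\dots,m_n)$ be the subfield of $\mathbb R$ generated by the masses.

**Definition 3.1.** *A regular point $x=(q,v)$ is **generic** if the numbers $v_1,\dots,v_n$ are linearly independent over $K$.*

Since $K$ is countable, this condition excludes only countably many hyperplanes of velocities. By facts (2) and (3), almost every point is generic.

**Main Lemma 3.2.** *Let $x$ be generic and $y\in\mathcal T_x\mathbf M$. If $\delta v_1(t)$ is constant for $t\ge0$, then $y\in\mathbb RV$.*

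**Proof.** We unfold the collisions between balls. If those occurring in $(0,t)$ are, in chronological order, $(i_1,i_1+1),\dots,(i_l,i_l+1)$, we set

$$U_t=R_{i_1}R_{i_2}\cdots R_{i_l}.$$

The map $U_t$ is orthogonal, it fixes $\mathbf 1$, and its matrix has entries in $K$. Since $R_i^2$ is the identity and $R_i$ fixes the point of collision, none of the vectors $U_tq$, $U_tv$, $U_t\delta q$, $U_t\delta v$ jumps when two balls collide.

Let $\tau_1<\tau_2<\dots$ be the positive moments of floor collision, let $u_k$ be the corresponding speeds, and put

$$f_k=U_{\tau_k}e_1\in K^n.$$

The unfolded path $U_tq(t)$ has acceleration $-\mathbf 1$, except that its velocity jumps by $2u_kf_k$ at $\tau_k$. Hence, for $t\geq 0$,

$$U_tq(t)=q(0)+t\,v(0)-\frac{t^2}{2}\mathbf 1+\sum_{\tau_k<t}2u_k(t-\tau_k)f_k.\tag{3.3}$$

**Lemma 3.4.** *The vectors $f_k$ span $\mathbb R^n$.*

**Proof of Lemma 3.4.** Otherwise the linear system $\langle c,f_k\rangle=0$ $(k\geq1)$ has rank less than $n$. Its coefficients belong to $K$, so it has a nonzero solution $c\in K^n$. By (3.3),

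$$\langle c,U_tq(t)\rangle=\langle c,q(0)\rangle+t\,\langle c,v(0)\rangle-\frac{t^2}2\langle c,\mathbf 1\rangle .$$

The left side is bounded, since $q(t)$ is bounded and $U_t$ is orthogonal. A polynomial bounded on $[0,\infty)$ is constant, so $\sum_im_ic_iv_i(0)=0$. This contradicts the genericity of $x$. $\square$

*Finishing the proof of Main Lemma 3.2*

After adding a multiple of $V$ to $y$, we may assume that $\delta v_1(t)=0$ for $t\ge0$. At each $\tau_k$, formula (2.4) then gives $\delta\tau=\delta u=0$, so that

$$\delta q_1^\pm(\tau_k)=\delta v_1^\pm(\tau_k)=0.\tag{3.5}$$

In particular, $U_t\delta q$ and $U_t\delta v$ do not jump at floor collisions either, and (2.2) yields

$$U_t\,\delta v(t)=\delta v(0),\qquad U_t\,\delta q(t)=\delta q(0)+t\,\delta v(0).$$

Put $t=\tau_k$ and take inner products with $f_k=U_{\tau_k}e_1$. By (3.5) and the orthogonality of $U_{\tau_k}$,

$$\langle\delta v(0),f_k\rangle=0,\qquad\langle\delta q(0)+\tau_k\,\delta v(0),f_k\rangle=0 .$$

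Thus both $\delta v(0)$ and $\delta q(0)$ are orthogonal to every $f_k$. By Lemma 3.4 they vanish. $\square$

*Finishing the proof of the Theorem*

Let $x$ be generic and $y\in\mathcal T_x\mathbf M\setminus\mathbb RV$. By Main Lemma 3.2, $\delta v_1$ changes at some positive moment. By Lemma 2.7, the nondecreasing function $Q_t(y)$ increases strictly at that moment. Proposition 2.8 now gives $E_0=\mathbb RV$ almost everywhere. $\square$

**Remark.** The assumptions on the masses enter only through Lemma 2.7. If $m_1=m_2$, then $\delta v_1$ can change while $Q$ stays constant. Thus our argument, like that of [Sim(1996)], does not cover this case of Wojtkowski's conjecture.

## APPENDIX

### The Standard Facts

**Proposition A.1.** *Facts (1)–(3) of the Introduction and condition (2.5) hold.*

**Proof.** The set $\mathbf M$ is closed and bounded. The potential energy is a linear function, with positive coefficients, of the $n$ gaps $g_i=q_{i+1}-q_i$ (here $0\le i<n$ and $q_0=0$). We may therefore use the energy equation to eliminate any one gap. In the remaining gaps and $v$, the measure $\mu$ is a constant multiple of Lebesgue measure on a bounded domain. This proves (1) and (2).

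Let $\mu_0$ be the flux of $\mu$ through the set of post-collision states. On the wall $g_i=0$ we eliminate a gap other than $g_i$. Then $\mu_0$ has density $\mathrm{const}\cdot u$ on a bounded domain, whence

$$\int(1+u^{-1})\,d\mu_0<\infty.\tag{A.2}$$

The states of multiple or tangential collision lie in finitely many submanifolds of codimension two, so the free flights that begin or end there fill a null set. Every flight has finite length, since $v$ is bounded and $\dot v=-\mathbf 1$. Thus the map $\Psi$ from one post-collision state to the next is defined and invertible almost everywhere. It preserves $\mu_0$: flights preserve the flux by Liouville's theorem, and collisions act by isometries of $v$ that preserve $q$ and $u$.

The flight time is positive and $\mu_0$ is finite. By Poincaré recurrence, the sum of the flight times diverges in both time directions along almost every $\Psi$-orbit. This proves (3), and represents the flow as the suspension of $\Psi$, with $d\mu=d\mu_0\,dt$.

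By (2.4), at the floor $\delta q_1^+=-\delta q_1^-$ and $\delta v_1^+=-\delta v_1^-+2\delta q_1^-/u$. So the linearizations of a flight of length $s$, of a collision between balls, and of a floor collision have norms at most $1+s$, $1$, and $1+2/u$, respectively. The same bounds hold for their inverses. Hence the function in (2.5) is at most $1+\sum 2/u$, the sum being taken over the floor collisions in $[-1,1]$. The $\mu$-integral of this sum is at most $4\int u^{-1}d\mu_0$, which is finite by (A.2). $\square$

**Proof of Proposition 2.8.** We discard the null set of points having a collision at an integer moment. The forms $Q_N-Q_0$ $(N=1,2,\dots)$ are positive semidefinite on $\mathcal T_x\mathbf M/\mathbb RV$. Their null spaces decrease and have trivial intersection, so one of these forms is positive definite. By compactness of the unit sphere in the quotient, for almost every $x$ there are $N$ and a rational $\epsilon>0$ such that

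$$Q_N(y)-Q_0(y)>\epsilon\big(|Q_0(y)|+|Q_N(y)|\big)\quad\text{for all }y\in\mathcal T_x\mathbf M\setminus\mathbb RV.\tag{A.3}$$

There are countably many pairs $(N,\epsilon)$, so it suffices to fix one and consider the set $G$ of points satisfying (A.3). By Birkhoff's theorem, for almost every $x\in G$ the set $J=\{j\in\mathbb Z\mid\psi^{jN}x\in G\}$ has positive density in both time directions.

Take such an $x$ and a vector $y\notin\mathbb RV$. The sequence $a_j=Q_{jN}(y)$ is nondecreasing, and $a_1>a_0$. Hence $a_1>0$ or $a_0<0$.

- If $a_1>0$, then (A.3) gives $a_{j+1}\ge(1+\epsilon)a_j$ for all positive $j\in J$. So $a_j$ grows exponentially as $j\to+\infty$.
- If $a_0<0$, then (A.3) gives $|a_j|\ge(1+\epsilon)|a_{j+1}|$ for all negative $j\in J$. So $|a_j|$ grows exponentially as $j\to-\infty$.

The velocities are bounded, so $|a_j|\le\mathrm{const}\cdot\|D\psi^{jN}y\|^2$ by (2.6). In either case $y\notin E_0(x)$. $\square$
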